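\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{enumerate,amssymb,amsmath}
\usepackage{hyperref}
\allowdisplaybreaks
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{ass}{Assumption}[section]
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Eu}{\mathcal{E}}
\newcommand{\He}{\mathit{He}}

\begin{document}
\title[]{Ex-ante gains in a triangular treatment effect model with random coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper identifies the distribution of the gains that individuals expect from a treatment when their costs are heterogeneous and unobserved. The selection equation has a random coefficient of unrestricted sign on one instrument and is nonparametric in the others. We first let expected gains depend on an unknown number of factors, with loadings that are unknown functions of covariates. The factors and the costs can be arbitrarily dependent. Their joint effect on choices and mean outcomes identifies the joint distribution of expected gains and costs, generically for any number of factors, and always for one factor when the random coefficient is positive. When costs are instead independent of gains, no factor structure is needed, and a covariate with $N$ values identifies $N$ moments of expected gains and in general no more. We then give conditions under which the joint distribution of potential outcomes is identified as well.
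\end{abstract}

\maketitle

\section{Introduction}
Individuals who select into a treatment compare the gain they expect with a cost that the econometrician does not observe. The distribution of these \emph{ex-ante} gains tells us how much of the variation in returns is known in advance and how much is risk. Together with the distribution of costs, it gives the surplus created by a program and the effect of policies that change returns. Instrumental variables deliver less. The Marginal Treatment Effect (MTE, Bj\"orklund and Moffitt (1987), Heckman and Vytlacil (2005)) is an average over individuals who are equally willing to participate. It pools those with high gains and high costs and those with low gains and low costs.

The literature separates these groups in three ways. The first removes unobserved costs, as in Heckman and Honor\'e (1990) and D'Haultf{\oe}uille and Maurel (2013). The second uses more data. Carneiro, Hansen and Heckman (2003) and Cunha, Heckman and Navarro (2005) combine several measurements with mutually independent factors. Bunting, Diegert and Maurel (2024) uses a panel with normal uncertainty, and M\'eango and Girsberger (2023) uses stated choices. The third is due to Gautier and Hoderlein (2011) (GH henceforth). They allow for random cost coefficients, but recover ex-ante gains only when the intercept and the scale of the cost are functions of its normalized slopes and of covariates. Without such restrictions, Eisenhauer, Heckman and Vytlacil (2015) identifies average gains, costs and surplus at the margin. To our knowledge, no earlier result identifies the distribution of ex-ante gains from one choice and one outcome per individual when the cost has a random intercept and a random scale that depend arbitrarily on the gain.

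Theorem \ref{th:F} does so. It requires that covariates move the mean of expected gains and the loadings of the factors that drive them. The number of factors, the loadings and the joint distribution of factors and costs are all unknown. Theorem \ref{th:I} treats costs that are independent of gains, and leaves the distribution of gains given covariates nonparametric. Neither theorem needs the sign restriction of GH, so selection can violate the monotonicity assumption of Imbens and Angrist (1994) in every instrument. The share of defiers is then identified, even with a single instrument. Section \ref{sec:joint} turns to the joint distribution of potential outcomes.

Our assumptions and those of GH are not nested. We need covariates and rational expectations, and outside Appendix 1 we keep one instrument with large support. We do not study estimation.

\section{The Theoretical Setup}
We write $\mathbb{P}_V$ for the distribution of $V$, $\perp$ for independence and $\ind$ for the indicator function. A random vector $V$ \emph{has an exponential moment} if $\E[\exp(\epsilon\|V\|)]<\infty$ for some $\epsilon>0$. A finite signed measure with an exponential moment has an analytic Fourier transform, so it is determined by its moments. Functions of $X$ that agree a.s.\ are regarded as equal.

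The potential outcomes are $Y_0$ and $Y_1$, the ex-post gain is $\Delta=Y_1-Y_0$, and $D$ is the treatment. The instruments are $Z=(Z_1,Z_{2-L})$ with $L\ge1$, and $X$ is a vector of covariates. Everything can be conditioned on further controls. The ex-ante gain is $G=\E[\Delta|\mathcal{I}]$, where $\mathcal{I}$ is the information available when the choice is made.

\subsection{Separating gains from costs}\label{sec:sep}
In the generalized Roy model, $D=\ind\{G>C\}$ for a cost $C$. Replacing $(G,C)$ by $(\Delta,C+\Delta-G)$ changes neither choices nor outcomes. Hence any data that the model generates are also generated by individuals with perfect foresight. The usual specification, where $X$ shifts outcomes additively and all errors are independent of $X$, is preserved by this replacement. Some other restriction is therefore needed to learn what individuals know.

\subsection{The model}
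We consider
\begin{align}
&Y=Y_0+\Delta D,\label{m1}\\
&D=\ind\{G-\Gamma_1Z_1-c(Z_{2-L},\Gamma)>0\}.\label{m2}
\end{align}
Here $\Gamma$ is a random element of any dimension that includes $\Gamma_1$, and $c$ is an unknown measurable function. We observe $(Y,D,Z,X)$. Example RCR of GH is the case $c=\Gamma_0+\Gamma_1g(Z_{2-L})+\sum_{l\ge2}\Gamma_lf_l(Z_l)$.

For a value $v$ of $Z_{2-L}$, we write $\Gamma_0(v)=c(v,\Gamma)$ and
$$S=\mathrm{sign}(\Gamma_1),\qquad A=\frac{1}{\Gamma_1},\qquad B=-\frac{\Gamma_0(v)}{\Gamma_1},\qquad \Theta=AG+B .$$
The dependence of $B$ and $\Theta$ on $v$ is left implicit. The variable $\Theta$ is the value of $Z_1$ that makes an individual indifferent. She participates when $Z_1<\Theta$ if $S=1$, and when $Z_1>\Theta$ if $S=-1$.

\subsection{Main Identifying Assumptions}
The first assumption is maintained outside Appendix 1.
\begin{ass}\label{ass:A}
\begin{enumerate}[\textup{(A}1\textup{)}]
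\item $\E[|Y_0|+|Y_1|]<\infty$, $\Gamma_1\ne0$ a.s., and $\E[\Delta|G,\Gamma,X]=G$;
\item $Z\perp(Y_0,Y_1,G,\Gamma)\,|X$;
\item for an open interval $J$, $\mathbb{P}_{Z,X}$ is equivalent to the product of Lebesgue measure on $J$, $\mathbb{P}_{Z_{2-L}}$ and $\mathbb{P}_X$, and $\Theta\in J$ a.s.\ for every $v$.
\end{enumerate}
\end{ass}
The equality in (A1) holds when individuals know $\Gamma$ and $X$ and have rational expectations. (A3) is a large support condition on $Z_1$ alone, as in Lewbel (2007) and GH. The other instruments can be discrete or absent, and the outcomes can be binary.

We add either of the next two assumptions.
\begin{ass}\label{ass:F}
\begin{enumerate}[\textup{(F}1\textup{)}]
\item $G=\mu(X)+\lambda(X)^TU$, where $U\in\R^k$ has mean zero, $(U,\Gamma)\perp X$, and $k$, $\mu$ and $\lambda$ are unknown;
\item $q(\mu(X),\lambda(X))\neq0$ a.s.\ for every nonzero polynomial $q$ on $\R^{k+1}$;
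\item $(U,A,AU,B)$ has an exponential moment for every $v$.
\end{enumerate}
\end{ass}
The coordinates of $(U,\Gamma)$ can be arbitrarily dependent. For instance, $U$ may be a vector of abilities whose returns depend on local labor market conditions $X$, and which also affect the psychic cost of college. (F2) holds if $(\mu(X),\lambda(X))$ has a density, however small its support. It can also hold with a scalar $X$, as when $X$ is atomless, $\mu(x)=x$ and $\lambda(x)=e^x$. It excludes a factor with a constant loading, which could be added to both the gain and the cost as in Section \ref{sec:sep}.

\begin{ass}\label{ass:I}
\begin{enumerate}[\textup{(I}1\textup{)}]
\item $\Gamma\perp(G,X)$;
\item $(G,A,B)$ has an exponential moment for every $v$.
\end{enumerate}
\end{ass}
Here the covariate, for instance a test score, can change the distribution of $G$ in any way. The cost coefficients can depend on one another.

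A \emph{structure} is a specification of the unknown functions and distributions. A parameter is \emph{identified} at a structure if it takes the same value at every structure that satisfies the same assumptions and yields the same $\mathbb{P}_{Y,D,Z,X}$. The rank conditions (RF) and (RI) below are imposed on the true structure only. A statement involving $v$ holds for $\mathbb{P}_{Z_{2-L}}$-almost every $v$.

\section{Parameters Based on the Distribution of Ex-ante Gains}
\subsection{What Self-selection Reveals}
\begin{lemma}\label{lem}
Under Assumption \ref{ass:A}, $\mathbb{P}_{Y_0,X}$ and $\mathbb{P}_{Y_1,X}$ are identified. So is the signed measure $\E[SV\ind\{\Theta\in\cdot\}|X]$ for $V=1$, for $V=G$, and for $V=\varphi(Y_d,X)$ with $\varphi$ bounded and $d=0,1$.
\end{lemma}
When $\Gamma_1>0$, this is the first step of the argument of GH, and it gives $\mathbb{P}_{\Theta|X}$ and the MTE. When $\Gamma_1$ takes both signs, compliers and defiers offset each other and only these signed measures appear. Under Assumption \ref{ass:F} or \ref{ass:I}, the lemma identifies
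$$m_j=\E[S\Theta^j|X],\qquad r_j=\E[SG\Theta^j|X],\qquad j\ge0 .$$
These moments are linear in $G$ given $\Theta$. Our task is to obtain the higher moments of $G$ from them.

\subsection{Gains and Costs that are Arbitrarily Dependent}
For $t=(t_0,u)\in\R\times\R^k$, let $G_t=t_0+u^TU$ and define the polynomials
$$P_j(t)=\E[S(AG_t+B)^j],\qquad R_j(t)=\E[SG_t(AG_t+B)^j].$$
With $T=(\mu(X),\lambda(X))$, (F1) gives $m_j=P_j(T)$ and $r_j=R_j(T)$. We use the rank condition
\begin{enumerate}[(RF)]
\item[(RF)] for $v$ in a set of positive probability, there is a point $t$ at which the vectors $(\nabla_uR_j(t),\nabla_uP_j(t))$, $j\ge0$, span $\R^{2k}$.
\end{enumerate}
The next theorem is our main result.
\begin{theorem}\label{th:F}
Under Assumptions \ref{ass:A} and \ref{ass:F} and (RF), the joint distribution of $(G,\Gamma_1,\Gamma_0(v),X)$ is identified. Condition (RF) holds in each of the following cases:
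\begin{enumerate}[(i)]
\item $k=1$, $Var(U)>0$ and $\Gamma_1>0$ a.s.;
\item for $v$ in a set of positive probability, the $2k\times2k$ matrix with rows
$$\left(\E[SB^jU^T],\ j\,\E[SAB^{j-1}U^T]\right),\qquad j=1,\dots,2k,$$
is invertible.
\end{enumerate}
\end{theorem}
The entries of the matrix in (ii) are moments of distinct monomials, so (RF) can fail only when finitely many moments solve a nontrivial polynomial equation. This is the sense in which it is generic. When $\Gamma_1=1$, (ii) holds for example if $(U,B)$ is symmetric about zero and the vectors $\E[B^{2i-1}U]$, $i=1,\dots,k$, are linearly independent. Competing structures may have any number of factors.

The idea of the proof is as follows. Suppose we could move $X$ so as to add a constant to everyone's gain, or so as to multiply everyone's gain by a constant. These two movements are the operators
$$\partial=\frac{\partial}{\partial t_0},\qquad \Eu=t_0\frac{\partial}{\partial t_0}+u^T\nabla_u .$$
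The second one rescales $AG$ and leaves $B$ unchanged, so it separates gains from costs. The first one then reveals $A$. We do not know how to produce either movement, because the loadings are unknown. However, differentiating under the expectation gives
\begin{equation}\label{key}
\partial R_j=P_j+j\,\E[SAG_t(AG_t+B)^{j-1}]=P_j+\Eu P_j,\qquad j\ge0 .
\end{equation}
Since $P_j(T)$ and $R_j(T)$ are observed, this is an infinite linear system in the two unknown movements. (RF) ensures that its solution is unique.

Polynomial relations between moments are also used in tomography with unknown viewing angles (Basu and Bresler (2000)). That literature recovers the directions of projection. We do not recover $\lambda$, and we rely on \eqref{key}, which comes from the Roy structure.

\subsection{Costs that are Independent of Gains}
Here the rank condition can be read from the data:
\begin{enumerate}[(RI)]
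\item[(RI$_n$)] $m_0,\dots,m_n$ are linearly independent functions of $X$.
\end{enumerate}
Under (RI$_n$), let $\mathcal{T}$ be the linear map on the span of $m_0,\dots,m_n$ such that $\mathcal{T}m_j=r_j$.
\begin{theorem}\label{th:I}
Under Assumptions \ref{ass:A} and \ref{ass:I} and (RI$_n$),
$$\E[G^j|X]=\mathcal{T}^j1,\qquad j=0,\dots,n+1 .$$
If (RI$_n$) holds for every $n$, the joint distribution of $(G,\Gamma_1,\Gamma_0(v),X)$ is identified.
\end{theorem}
The proof shows that (RI$_n$) does not depend on $v$. It holds if and only if $\E[SA^j]\ne0$ for $j\le n$ and no nonzero polynomial $q$ of degree at most $n$ satisfies $\E[q(G)|X]=0$. The first requirement is automatic if $\Gamma_1>0$. The second is met for every $n$ if $G=\mu(X)+U$ with $U\perp X$ and $\mu(X)$ has infinite support. A covariate with $N$ values can satisfy (RI$_{N-1}$), and then yields $N$ moments.

When $\Gamma_1=1$, no covariate is needed: $\E[Ge^{is\Theta}]/\E[e^{is\Theta}]$ gives the logarithmic derivative of the characteristic function of $G$ near zero, as in Kotlarski (1967). The covariate serves to handle the random scale. The recursion is close in spirit to that of Hausman, Newey, Ichimura and Powell (1991). Treating $G$ as an eigenvalue is the idea of Hu and Schennach (2008), but we use neither their theorem nor their injectivity assumptions.

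\subsection{The Rank Conditions Cannot be Dropped}
\begin{theorem}\label{th:neg}
\begin{enumerate}[(i)]
\item There is a structure satisfying Assumptions \ref{ass:A} and \ref{ass:F}, with $k=2$, $\Gamma_1=1$ and $(U,\Gamma_0)$ normal, at which $Var(G|X)$ is not identified.
\item For every $N\ge2$, there is a structure satisfying Assumptions \ref{ass:A} and \ref{ass:I} and (RI$_{N-1}$), with $X$ taking $N$ values, at which $\E[G^{N+1}|X]$ is not identified.
\end{enumerate}
\end{theorem}
Thus case (i) of Theorem \ref{th:F} does not extend to two factors, and the number of moments in Theorem \ref{th:I} cannot be increased.

\subsection{Ex-ante Returns, Defiers and Cost Coefficients}
\begin{corollary}\label{cor:1}
Under the assumptions of Theorem \ref{th:F}, or of Theorem \ref{th:I} with (RI$_n$) for every $n$, the following are identified:
\begin{enumerate}[(i)]
\item the distribution given $X$ of the ex-ante return $G-\Gamma_1z_1-\Gamma_0(v)$, for every $z_1\in\R$;
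\item the shares of compliers and defiers for any change in $z_1$, and the distribution of $G$ in each group;
\item the joint distribution of $(G,\Gamma_0,\dots,\Gamma_L,X)$, if $c(v,\Gamma)=\Gamma_0+\sum_{l\ge2}\Gamma_lv_l$ and no nonzero polynomial vanishes a.s.\ at $Z_{2-L}$.
\end{enumerate}
\end{corollary}
GH identify the ratios of the first-stage coefficients. In (iii), the coefficients themselves are identified, in units of the outcome.

\section{Parameters Based on the Joint Distribution of Potential Outcomes}\label{sec:joint}
We strengthen (F1) or (I1) to include the outcomes:
\begin{enumerate}[(F1')]
\item[(F1')] (F1) holds, $Y_0=\mu_0(X)+U_0$ with $\E[U_0]=0$, and $(U_0,U,\Gamma)\perp X$;
\item[(I1')] $\Gamma\perp(Y_0,Y_1,G,X)$.
\end{enumerate}
\emph{Case F} refers to the assumptions of Theorem \ref{th:F} with (F1'). \emph{Case I} refers to those of Theorem \ref{th:I} with (I1') and (RI$_n$) for every $n$.

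\subsection{Partial Identification of Distributional Effects}
\begin{theorem}\label{th:joint}
In cases F and I, the joint distribution of $(Y_0,G,\Gamma_1,\Gamma_0(v),X)$ is identified. In case I, $\mathbb{P}_{Y_1,G,X}$ is also identified, and the identified set for $\mathbb{P}_{Y_0,Y_1,G,X}$ consists of all distributions with marginals $\mathbb{P}_{Y_0,G,X}$ and $\mathbb{P}_{Y_1,G,X}$.
\end{theorem}
In case I, the only unknown left is the dependence between the two outcomes given $(G,X)$. Sharp bounds on any distributional effect follow by optimizing over it.

\subsection{Point Identification of Distributional Effects}
\begin{corollary}\label{cor:2}
In case F or I, add the assumption $\Delta-G\perp(Y_0,G,\Gamma)\,|X$. If the characteristic function of $Y_0+G$ given $X$ is nonzero on a dense set, the joint distribution of $(Y_0,Y_1,G,\Gamma_1,\Gamma_0(v),X)$ is identified. Under perfect foresight, $\Delta=G$, the condition on the characteristic function is not needed.
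\end{corollary}
This identifies $\mathbb{P}_{Y_0,\Delta|X}$, the structural parameter of \eqref{m1}. It also identifies the share of participants whose ex-post gain falls short of their cost. GH obtain $\mathbb{P}_{Y_0,\Delta|X}$ when $Y_0$ is independent of $Y_1$, or of $\Delta$, given the first-stage unobservables. Corollary \ref{cor:2} restricts only the forecast error, and $Y_0$ and $G$ can be dependent in any way.

\section*{Appendix 1: Modifications When the Instruments are Discrete}
The argument behind Theorem \ref{th:I} also applies when the linear random coefficients equation describes a proxy of $G$, such as a stated expectation. We can then drop \eqref{m2} and Assumption \ref{ass:A}. Let $Z$ be discrete and $D=D_Z$, where the potential treatments $D_z$ are arbitrary. Assume:
\begin{enumerate}[(P1)]
\item $X=A_XG+B_X$, where $(A_X,B_X)\perp(Y_0,Y_1,G,(D_z)_z)$;
\item $Z\perp(Y_0,Y_1,G,X,(D_z)_z)$, and $\E[\Delta|G,D_z]=G$ for every $z$;
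\item $(G,A_X,B_X)$ has an exponential moment, and $\E[Y_0^2+Y_1^2]<\infty$.
\end{enumerate}
Define $\tilde m_j(z)=\E[X^jD|Z=z]$ and $\tilde r_j(z)=\E[X^jY|Z=z]$.
\begin{theoremA}
Under (P1)--(P3), if $1,\tilde m_0,\dots,\tilde m_n$ are linearly independent, $\E[G^j]$ is identified for $j\le n$. If this holds for every $n$, $\mathbb{P}_G$ is identified.
\end{theoremA}
With $n=1$, three instrument values identify the average treatment effect without monotonicity. Herbst and Hendren (2024) recovers beliefs from a proxy with a constant slope. Here the slope is random, and $\Delta$ is never observed.

\section*{Appendix 2: Variance of Ex-ante Gains and of Forecast Errors}
Under Assumptions \ref{ass:A} and \ref{ass:I} with $\Gamma_1>0$, we have $\E[\Theta|X]=\E[A]\,\mathrm{ATE}(X)+\E[B]$, where $\mathrm{ATE}(X)=\E[\Delta|X]$. Also, $Cov(G,\Theta|X)=\E[A]\,Var(G|X)$. A binary covariate with $\mathrm{ATE}(1)\ne\mathrm{ATE}(0)$ therefore gives
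$$Var(G|X)=Cov(G,\Theta|X)\,\frac{\mathrm{ATE}(1)-\mathrm{ATE}(0)}{\E[\Theta|X=1]-\E[\Theta|X=0]}\ ,$$
and Lemma \ref{lem} identifies the right-hand side.

In case F or I, suppose that the outcomes are square integrable and that individuals know $Y_0$, so that $\E[\Delta|Y_0,G,X]=G$. Then
$$Var(\Delta-G|X)=Var(Y_1|X)-Var(Y_0+G|X).$$
By Theorem \ref{th:joint}, the forecastable share of $Var(\Delta|X)$ is then identified, without independence of the forecast error.

\section*{Appendix 3: Proofs}
\noindent{\bf Proof of Lemma \ref{lem}.}
Let $D_z$ be the choice when $Z$ is set to $z=(z_1,v)$. On the event $\Theta\ne z_1$, we have $D_z=\ind\{S=-1\}+S\ind\{\Theta>z_1\}$. Hence, for $V$ integrable and $z_1$ outside a countable set,
\begin{equation}\label{HV}
H_V(z,x):=\E[VD_z|X=x]=\E[V\ind\{S=-1\}|X=x]+\E[SV\ind\{\Theta>z_1\}|X=x].
\end{equation}
By (A1), $H_\Delta=H_G$. By (A2), the regressions on $(Z,X)$ of $D$, $Y$, $\varphi(Y,X)D$ and $\varphi(Y,X)(1-D)$ are, respectively,
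$$H_1,\qquad \E[Y_0|X]+H_G,\qquad H_{\varphi(Y_1,X)},\qquad \E[\varphi(Y_0,X)|X]-H_{\varphi(Y_0,X)} .$$
By (A3) and Fubini's theorem, for almost every $(v,x)$ these functions are known for Lebesgue almost every $z_1\in J$. The right-hand side of \eqref{HV} is right-continuous in $z_1$, and its increments give the stated measures, which are carried by $J$. Its limits at the two ends of $J$ add up to $\E[V|X=x]$. The two limits of each of the last two regressions therefore add up to $\E[\varphi(Y_d,X)|X=x]$. It suffices to use countably many functions $\varphi$, so the null sets can be taken common.\hfill$\square$
\medskip

\noindent{\bf Proof of Theorem \ref{th:F}.}
Take two observationally equivalent structures, the first of which satisfies (RF). Primes refer to the second, which has $k'$ factors. Write $T=(T_0,\dots,T_k)$. By Lemma \ref{lem}, $T_0=\E[\Delta|X]=T_0'$.

We use two facts about fields of characteristic zero (Lang (2002), Chapters V and VIII). A derivation of a field extends to its algebraic closure. If $\mathbb{F}$ is a finite extension of $\mathbb{K}$ and $\Omega\supseteq\mathbb{K}$ is algebraically closed, there are embeddings of $\mathbb{F}$ in $\Omega$ that fix $\mathbb{K}$, and an element of $\mathbb{F}$ with the same image under all of them belongs to $\mathbb{K}$.

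\emph{Step 1: a common field.} By (F2), a nonzero polynomial in $T$ is a.s.\ nonzero. So the rational functions of $T$ form a field $\mathbb{F}$ of functions of $X$, isomorphic to the field of rational functions in $k+1$ variables. In particular, $\partial$ and $\Eu$ are well-defined derivations of $\mathbb{F}$. Define $\mathbb{F}'$, $\partial'$ and $\Eu'$ in the same way from $T'$, and let $\mathbb{K}=\mathbb{F}\cap\mathbb{F}'$. This field contains the constants and $T_0$. By Lemma \ref{lem}, for almost every $v$ it also contains
$$m_j=P_j(T)=P_j'(T'),\qquad r_j=R_j(T)=R_j'(T'),\qquad j\ge0 .$$
Fix such a $v$ at which the condition in (RF) holds. Then the vectors $\nabla_uP_j$ span $\R^k$ at some point. So $t_0$ and some $k$ of the $P_j$ have a nonzero Jacobian, and are algebraically independent. Thus $\mathbb{K}$ has transcendence degree $k+1$ over $\R$. Since $\mathbb{F}$ is finitely generated with the same degree, it is a finite extension of $\mathbb{K}$.

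\emph{Step 2: the derivations agree on $\mathbb{K}$.} Let $\Omega$ be an algebraic closure of $\mathbb{F}'$, and extend $\partial'$ and $\Eu'$ to $\Omega$. Let $\sigma:\mathbb{F}\to\Omega$ be any embedding that fixes $\mathbb{K}$, and put $\tau_i=\sigma(T_i)$. Since $\tau_0=T_0'$, we have $\partial'\tau_0=1$ and $\Eu'\tau_0=\tau_0$. Define $\alpha,\beta\in\Omega^k$ by
$$\alpha_i=\partial'\tau_i,\qquad\beta_i=\Eu'\tau_i-\tau_i,\qquad i=1,\dots,k .$$
Because $\sigma$ fixes $m_j$ and $r_j$, we have $m_j=P_j(\tau)$ and $r_j=R_j(\tau)$ in $\Omega$. The chain rule gives
$$\partial'r_j=(\partial R_j)(\tau)+\alpha^T\nabla_uR_j(\tau),\qquad \Eu'm_j=(\Eu P_j)(\tau)+\beta^T\nabla_uP_j(\tau).$$
In the second structure, \eqref{key} reads $\partial'r_j=m_j+\Eu'm_j$. In the first, it is a polynomial identity, so $(\partial R_j)(\tau)=m_j+(\Eu P_j)(\tau)$. Subtracting,
$$\alpha^T\nabla_uR_j(\tau)-\beta^T\nabla_uP_j(\tau)=0,\qquad j\ge0 .$$
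By (RF), some minor of order $2k$ of this linear system is a nonzero polynomial. It does not vanish at $\tau$, because $\sigma$ is injective. Hence $\alpha=\beta=0$, and the chain rule gives
$$\partial'(\sigma\xi)=\sigma(\partial\xi),\qquad\Eu'(\sigma\xi)=\sigma(\Eu\xi),\qquad \xi\in\mathbb{F}.$$
Now let $\xi\in\mathbb{K}$. Then $\sigma(\partial\xi)=\partial'\xi$ for every $\sigma$, so $\partial\xi$ belongs to $\mathbb{K}$ and equals $\partial'\xi$. The same holds for $\Eu$. We conclude that
\begin{equation}\label{agree}
\partial\text{ and }\Eu\text{ map }\mathbb{K}\text{ into }\mathbb{K},\text{ and coincide there with }\partial'\text{ and }\Eu'.
\end{equation}
This statement does not involve $v$.

\emph{Step 3: the distribution.} Take any $v$ for which the $m_j$ are common to the two structures. The function $h_{i,n}=\E[S(AG)^iB^n|X]$ is a homogeneous polynomial of degree $i$ in $T$. Therefore
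$$\Eu^{\,p}m_j=\sum_{i=0}^j i^p\binom{j}{i}h_{i,j-i},\qquad p=0,\dots,j,$$
with $0^0=1$, and likewise in the second structure. By \eqref{agree}, the left-hand sides are the same in both structures. The Vandermonde matrix is invertible, so $h_{i,n}=h_{i,n}'\in\mathbb{K}$ for all $i$ and $n$. Next,
$$\partial^{\,l}h_{i+l,n}=\frac{(i+l)!}{i!}\,\E[SA^l(AG)^iB^n|X].$$
By \eqref{agree} again, the signed measure $\E[S\ind\{(A,AG,B)\in\cdot\}|X]$ has the same moments in both structures. It has an exponential moment by (F3), so the two measures are equal. As $S$ is the sign of $A$, multiplying by the sign of the first coordinate gives $\mathbb{P}_{A,AG,B|X}$. Finally, $(G,\Gamma_1,\Gamma_0(v))=(AG/A,\,1/A,\,-B/A)$.

\emph{Step 4: the sufficient conditions.} With $\Theta_t=AG_t+B$,
$$\nabla_uP_j=j\,\E[SAU\Theta_t^{j-1}],\qquad\nabla_uR_j=\E[SU\Theta_t^j]+j\,\E[SAG_tU\Theta_t^{j-1}].$$
At $t=0$ these are the rows in (ii), so (ii) implies (RF).

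In case (i), put $\rho=\E[AU]$ and $s=\E[AU^2]>0$. Then $\nabla_uP_1=\rho$ and $\nabla_uR_1=2\rho t_0+2su+\E[BU]$. If the vectors in (RF) span $\R^2$ at no point, then for all $t$ and $j$,
$$(2\rho t_0+2su+\E[BU])\,\nabla_uP_j=\rho\,\nabla_uR_j .$$
For $j=2$, the coefficients of $u^2$ give $4s\,\E[A^2U^2]=3\rho\,\E[A^2U^3]$, so $\rho\ne0$. The coefficients of $t_0^j$ give $2j\rho\,\E[A^jU]=(j+1)\rho\,\E[A^jU]$, so $\E[A^jU]=0$ for every $j\ge2$. The measure $\E[A^2U\ind\{A\in\cdot\}]$ thus has zero moments. It has an exponential moment by (F3), so it vanishes. Integrating $1/a$ against it gives $\rho=0$, a contradiction.\hfill$\square$
\medskip

\noindent{\bf Proof of Theorem \ref{th:I}.}
Let $p_j(g)=\E[S(Ag+B)^j]$. This polynomial has degree at most $j$, and its coefficient of $g^j$ is $\E[SA^j]$. For a polynomial $q$, write $\Pi q=\E[q(G)|X]$. By (I1),
$$m_j=\Pi p_j,\qquad r_j=\Pi(gp_j).$$
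The polynomials of degree at most $n$ form a space of dimension $n+1$. So (RI$_n$) holds if and only if $p_0,\dots,p_n$ is a basis of this space and $\Pi$ is injective on it. The $p_j$ form a basis if and only if $\deg p_j=j$ for each $j\le n$.

Under (RI$_n$), linearity gives $\mathcal{T}\Pi q=\Pi(gq)$ for every $q$ of degree at most $n$. Taking $q=1,g,\dots,g^n$ in turn gives $\E[G^j|X]=\mathcal{T}^j1$ for $j\le n+1$. Any observationally equivalent structure has the same $m_j$ and $r_j$, so it satisfies (RI$_n$) and has the same moments.

If (RI$_n$) holds for every $n$, these moments determine $\mathbb{P}_{G|X}$ by (I2). Moreover,
$$m_j=\sum_{l=0}^j\binom jl\E[SA^lB^{j-l}]\,\E[G^l|X],$$
where the functions $\E[G^l|X]$ are known and linearly independent. So every moment of $\E[S\ind\{(A,B)\in\cdot\}]$ is identified. As in Step 3 above, this gives $\mathbb{P}_{A,B}$, and (I1) gives the joint distribution.\hfill$\square$
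\medskip

\noindent{\bf Proof of Theorem \ref{th:neg}.}
We take $L=1$ and $\Gamma_1>0$. It suffices to find two distributions of $(G,\Gamma,X)$ with the same $\mathbb{P}_{\Theta,X}$ and the same $M=\E[G|\Theta,X]$. Indeed, realize both on one space with the same $(\Theta,X)$, conditionally independently given $(\Theta,X)$. Set $Y_0=0$ and $Y_1=G+G'-M$, and let $Z$ be an independent standard normal variable. Then $\E[Y_1|G,\Gamma,X]=G$ and $\E[Y_1|G',\Gamma',X]=G'$. Both structures satisfy Assumption \ref{ass:A}, and they have the same $Y$ and $D=\ind\{\Theta>Z\}$.

(i) Let $X=(\mu,\lambda_1,\lambda_2)$ be uniform on $[1,2]^3$. Let $U_1,U_2,\epsilon$ be independent standard normal variables, independent of $X$, and let $\Gamma_0=U_1+\epsilon$. Given $X$, the pair $(G,\Theta)$ is normal with means $\mu$, and
$$Cov(G,\Theta|X)=\lambda_1(\lambda_1-1)+\lambda_2^2,\qquad Var(\Theta|X)=Cov(G,\Theta|X)+1-\lambda_1+Var(\epsilon).$$
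For the second distribution, take $\eta=1/4$ and
$$Var(\epsilon')=1+\eta,\qquad\lambda_1'=\lambda_1+\eta,\qquad\lambda_2'=\left(\lambda_2^2-\eta(2\lambda_1-1+\eta)\right)^{1/2}.$$
The covariance and the variance above are unchanged, and $(\mu,\lambda')$ has a density. But $Var(G'|X)=Var(G|X)+\eta$.

(ii) We use a mixture of normal kernels, as in Sarmanov and Bratoeva (1967). Let $\phi$ be the standard normal density and $\He_j$ the monic Hermite polynomials, so that $g\He_j=\He_{j+1}+j\He_{j-1}$. Let $A\in[1/4,3/4]$ and $B=\sqrt{1-A^2}\,\epsilon$, where $\epsilon$ is standard normal and $A$, $\epsilon$ and $(G,X)$ are independent. Put $a_j=\E[A^j]$. By Mehler's formula, passing from $G$ to $AG+B$ maps the signed density $\phi\He_j$ to $a_j\phi\He_j$.

Fix an even integer $K\ge N+4$. Let $X$ be uniform on $\{0,\dots,N-1\}$, and let $G$ have density $\phi w_x$ given $X=x$, where
\begin{align*}
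w_0&=1+\eta\He_K,\\
w_x&=w_0+\delta\He_x\quad\text{for }1\le x\le N-2,\\
w_{N-1}&=w_0+\delta(\He_{N-1}+\kappa\He_{N+1}).
\end{align*}
Choose $\eta>0$ small, and then $\delta>0$ small, so that these polynomials are positive for all $\kappa\in[1,2]$. The matrix $(\E[\He_j(\Theta)|X=x])_{0\le j,x\le N-1}$ is triangular with a nonzero diagonal, so (RI$_{N-1}$) holds.

The measures $\mathbb{P}_{\Theta|X=x}$ and $\E[G\ind\{\Theta\in\cdot\}|X=x]$ are the images of $\phi w_x$ and $g\phi w_x$. By the recurrence, they depend on $\kappa$ and $\mathbb{P}_A$ only through
$$a_1,\dots,a_{N-1},\qquad(1+(N+1)\kappa)a_N,\qquad\kappa a_{N+1},\qquad\kappa a_{N+2},\qquad a_{K-1},\ a_K,\ a_{K+1}.$$
Take $\kappa=1$ and $A$ uniform for the first distribution. For the second, take $\kappa'>1$ close to $1$. Small changes in $a_N$, $a_{N+1}$ and $a_{N+2}$ then keep this list fixed. They are achieved by adding to the density of $A$ a small polynomial of degree at most $K+1$, because such polynomials adjust the moments of order $0,\dots,K+1$ freely. However, $\E[G^{N+1}|X=N-1]$ changes by $\delta(\kappa'-1)(N+1)!$.\hfill$\square$
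\medskip

\noindent{\bf Proof of Corollary \ref{cor:1}.}
The parameters in (i) and (ii) are functionals of the identified distribution. For (iii), $B$ is affine in $v$, so $\E[G^iA^lB^n|X]$ is a polynomial in $v$. It is identified for almost every $v$, hence everywhere. Its coefficients give all moments of $(G,A,A\Gamma_0,A\Gamma_2,\dots,A\Gamma_L)$ given $X$. This vector has an exponential moment given $X$, by (F3) or (I2) at $L$ affinely independent values of $v$.\hfill$\square$
\medskip

\noindent{\bf Proof of Theorem \ref{th:joint}.}
In case F, $\mu_0(X)=\E[Y_0|X]$ is identified. So Lemma \ref{lem} identifies $\E[S\varphi(U_0)\Theta^j|X]$ for bounded $\varphi$. By (F1'), this is a polynomial in $T$ and also in $T'$, so it belongs to $\mathbb{K}$. Step 3 of the proof of Theorem \ref{th:F}, with $S\varphi(U_0)$ in place of $S$, then identifies $\E[\varphi(U_0)\ind\{(A,AG,B)\in\cdot\}|X]$.

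In case I, $\E[S\varphi(Y_d)\Theta^j|X]=\E[\varphi(Y_d)p_j(G)|X]$. The $p_j$ are identified and span all polynomials. So all moments of $\E[\varphi(Y_d)\ind\{G\in\cdot\}|X]$ are identified, and they determine this measure by (I2). Together with (I1'), this proves the identification statements.

Now take any distribution of $(Y_0,Y_1,G,X)$ with the two stated marginals. Draw $\Gamma$ independently from its true distribution, and draw $Z$ given $X$ as in the data, independently of the rest. The equality $\E[\Delta|G,X]=G$ involves only the two marginals, so (A1) holds, as do the other assumptions. The distribution of $(Y,D,Z,X)$ depends only on those of $(Y_d,G,\Gamma,Z,X)$ for $d=0,1$, which are unchanged.\hfill$\square$
\medskip

\noindent{\bf Proof of Corollary \ref{cor:2}.}
Given $X$, $Y_1$ is the sum of the independent variables $Y_0+G$ and $\Delta-G$. The distributions of $Y_1$ and $Y_0+G$ given $X$ are identified by Lemma \ref{lem} and Theorem \ref{th:joint}. Dividing their characteristic functions gives that of $\Delta-G$ on a dense set, hence everywhere by continuity. Conditional independence then gives the joint distribution. Under perfect foresight, $Y_1=Y_0+G$ and no division is needed.\hfill$\square$
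\medskip

\noindent{\bf Proof of Theorem A.}
Let $p_j(g)=\E[(A_Xg+B_X)^j]$. For a polynomial $q$, let $\Pi q$ be the function $z\mapsto\E[q(G)D_z]$, taken modulo constants. By (P1) and (P2), $\tilde m_j=\Pi p_j$ and $\tilde r_j=\Pi(gp_j)$ modulo constants. As in the proof of Theorem \ref{th:I}, the rank condition implies that $\deg p_j=j$ for $j\le n$ and that $\Pi$ is injective on polynomials of degree at most $n$. Starting from $\Pi1=\tilde m_0$, the linear map $\tilde m_j\mapsto\tilde r_j$ yields $\Pi g,\dots,\Pi g^n$. Expanding $\tilde m_j$ on these functions identifies $p_j$ for $j\le n$. The equations $\E[X^j]=\E[p_j(G)]$ form an invertible triangular system in the moments of $G$. The last statement follows from (P3).\hfill$\square$

\end{document}
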